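\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}

\title[Weak coupling for critical quasilinear operators]
{A short proof of the weak coupling asymptotics for critical quasilinear operators in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $-\Delta_p+V$ be critical in $\R^N$, $1<p<N$. Das, Kova\v{r}\'{\i}k and Pinchover
determined how fast the ground state energy of $-\Delta_p+V-\alpha W$ vanishes as
$\alpha\to0_+$. We give a short variational proof of their results, based on subtracting a
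constant from the ground state. It makes no use of the perturbed equation, and it allows any
$W\in L^{N/p}(\R^N)$ with positive mean against the $p$-th power of the ground state.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{The set up}
Let $1<p<N$ and let $V\in L^1(\R^N)\cap L^\infty(\R^N)$. All functions are real valued, and
integrals are taken over $\R^N$ unless a domain is shown. We assume throughout that the functional
\[
Q_0[u]:=\int|\nabla u|^p\dx+\int V|u|^p\dx
\]
is \emph{critical}, that is, the equation
\begin{equation}\label{eq}
-\Delta_pu+V|u|^{p-2}u=0\qquad\text{in }\R^N
\end{equation}
has exactly one positive supersolution $\phi_0$ with $\phi_0(0)=1$. This function solves
\eqref{eq} and is called the \emph{ground state}. Given a potential $W$ and $\alpha>0$, put
\[
Q_{\alpha W}[u]:=Q_0[u]-\alpha\int W|u|^p\dx,\qquad
\lambda(\alpha):=\inf_{0\ne u\in W^{1,p}(\R^N)}\frac{Q_{\alpha W}[u]}{\|u\|_p^p}\,.
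\]
We are interested in $\lambda(\alpha)$ for small $\alpha$, under the standing assumption
\begin{equation}\label{condition}
W\in L^{N/p}(\R^N),\qquad \omega:=\int W\phi_0^p\dx>0 .
\end{equation}
The integral converges by Lemma \ref{lem-compact} below.

For $p=2$ the problem goes back to Simon \cite{si} in dimensions one and two, and to Klaus and
Simon \cite{KS} in higher dimensions. Both papers rely on the Birman--Schwinger principle, which
has no counterpart for $p\neq2$. Ekholm, Frank and Kova\v{r}\'{\i}k \cite{efk} treated $N\le p$
and $V=0$ by variational methods. The range $N>p$ was settled by Das, Kova\v{r}\'{\i}k and
Pinchover \cite{dkp}, who found three regimes, according to the sign of $N-p^2$.

The proof in \cite{dkp} constructs a minimizer for $\lambda(\alpha)$ and passes to the limit by
the Harnack convergence principle. For $N\le p^2$ the minimizer is then compared with
exponentially decaying subsolutions, separately for $p\ge2-1/N$ and for $p<(N+1)/2$. The upper
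bounds use the simplified energy of \cite{ptt} and a pointwise estimate of $\nabla\phi_0$, and the
decay of $\phi_0$ is taken from the theory of Fuchsian type equations. An appendix gives a second
proof of the power-type lower bound when $p\geq2$, by means of the simplified energy and a capacity
estimate.

In this paper we replace these steps by two uses of the function $\phi_0-\eps$. Its positive part
is the test function for the upper bounds. Inserted into Picone's inequality, it gives the lower
bounds, for all $p$ at once and including the logarithmic case.

\subsection{Main results}
The following statements contain Theorems 1.1 and 1.2 of \cite{dkp}.

\begin{thm}\label{thm-linear}
Let $N>p^2$, let $V\in L^1(\R^N)\cap L^\infty(\R^N)$ be critical, and let $W$ satisfy
\eqref{condition}. Then $\phi_0\in W^{1,p}(\R^N)$ and
\[
\lim_{\alpha\to0_+}\frac{\lambda(\alpha)}{\alpha}=-\frac{\omega}{\|\phi_0\|_p^p}\,.
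\]
\end{thm}

We write $|\lambda(\alpha)|\asymp f(\alpha)$ if the lower and upper limits of
$|\lambda(\alpha)|/f(\alpha)$ as $\alpha\to0_+$ lie between two positive constants which depend
only on $N$, $p$ and $V$. In particular, the constants do not depend on $W$.

\begin{thm}\label{thm-superlinear}
Let $V\in L^\infty(\R^N)$ be critical and compactly supported, and let $W$ satisfy
\eqref{condition}.
\begin{enumerate}
\item If $p<N<p^2$, then $|\lambda(\alpha)|\asymp(\alpha\omega)^{\frac{p(p-1)}{N-p}}$.
\item If $N=p^2$, then $|\lambda(\alpha)|\asymp\alpha\omega/|\log\alpha|$.
\end{enumerate}
\end{thm}

Theorem \ref{thm-linear} is proved in Section \ref{sec-high}, and Theorem \ref{thm-superlinear} in
Section \ref{sec-low}.

\begin{rems}
We comment on the hypotheses and on the origin of the ideas.
\begin{enumerate}
\item In \cite{dkp} both theorems require $W\in C_c(\R^N)$, and the first one also requires
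$|V(x)|\le C(1+|x|)^{-p}$. It is conjectured there that the assumption on $W$ can be relaxed. The
theorems above confirm this for $W\in L^{N/p}(\R^N)$ and all $p$.

\item The plan of bounding $\lambda(\alpha)$ from below through the growth of an $L^p$ norm is
that of \cite{dkp}, where null sequences lying below a ground state also appear. A cut-off at
radius $R$ with error $R^{-p}\|u\|_p^p$ is used in \cite{efk} and in the appendix of \cite{dkp}.
That functions of negative energy produce a null sequence as $\alpha\to0_+$ is observed in the
proof of \cite[Proposition 4.5]{pt}.

\item Lemma \ref{lem-compact} is a standard compactness argument; compare \cite{bbv} for $p=2$.
Proposition \ref{prop-trunc} is the truncation method of \cite{b6}, applied to finite energy
solutions as in \cite{ve}. Picone's inequality for the $p$-Laplacian is taken from \cite{ah}, and
using it with a function of a $p$-harmonic function is in the spirit of the supersolution
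construction \cite{dp}. All three tools are proved below in the form needed. The main new step is
Proposition \ref{prop-key}.
\end{enumerate}
\end{rems}

\subsection{Preliminaries and notation}
The letters $c$ and $C$ stand for positive constants depending only on $N$, $p$ and $V$. The
threshold implied by ``for small $\alpha$'' may depend on $W$ as well. Let $B_R=\{|x|<R\}$,
$A_R=B_{2R}\setminus B_R$, and
\[
p^*=\frac{Np}{N-p}\,,\qquad \nu=\frac{N-p}{p-1}\,,\qquad \gamma=\frac p\nu=\frac{p(p-1)}{N-p}\,.
\]
Thus $\gamma-1$ has the same sign as $p^2-N$.

From criticality theory we need only two basic facts, valid for every critical
$V\in L^\infty_\loc(\R^N)$; see \cite[Remark 1.2, Theorems 1.6 and 2.3]{pt}.
\begin{itemize}
\item[(C1)] $Q_0\ge0$ on $C_c^\infty(\R^N)$, and there is a \emph{null sequence}: functions
$0\le\varphi_n\in C_c^\infty(\R^N)$ with $Q_0[\varphi_n]\to0$ and $\|\varphi_n\|_{L^p(O)}=1$ for a
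fixed bounded open set $O$.
\item[(C2)] $\phi_0$ is positive and continuous, and every nonnegative weak solution of \eqref{eq}
is a multiple of $\phi_0$.
\end{itemize}

We work in the space $\D=\{u\in L^{p^*}(\R^N):\nabla u\in L^p\}$ with the norm $\|\nabla u\|_p$.
It is reflexive, $C_c^\infty(\R^N)$ is dense in it, $\D\cap L^p=W^{1,p}(\R^N)$, and the Sobolev
inequality $\|u\|_{p^*}\le C\|\nabla u\|_p$ holds. If $u_n\rightharpoonup u$ in $\D$, then
$u_n\to u$ in $L^p_\loc$ by Rellich's theorem, and
\begin{equation}\label{weak}
\int U|u_n|^p\dx\to\int U|u|^p\dx\qquad\text{for every }U\in L^{N/p}(\R^N).
\end{equation}
Indeed, this is clear for $U\in C_c(\R^N)$, and it extends to all $U$ because
$\int|U||u|^p\dx\le C\|U\|_{N/p}\|\nabla u\|_p^p$. In particular $Q_0$ and $Q_{\alpha W}$ are
continuous on $\D$, and $Q_0\ge0$ on $\D$.

\begin{lem}\label{lem-compact}
We have $\phi_0\in\D$, $Q_0[\phi_0]=0$, and
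\begin{equation}\label{EL}
\int|\nabla\phi_0|^{p-2}\nabla\phi_0\cdot\nabla\xi\dx=-\int V\phi_0^{p-1}\xi\dx
\qquad\text{for all }\xi\in\D .
\end{equation}
If $0\le u_n\in\D$, $\|\nabla u_n\|_p=\|\nabla\phi_0\|_p$ and $Q_0[u_n]\to0$, then
$u_n\rightharpoonup\phi_0$ in $\D$.
\end{lem}

\begin{proof}
Consider any sequence $u_n\ge0$ with $\|\nabla u_n\|_p=1$ and $Q_0[u_n]\to0$. One is obtained by
normalizing the null sequence of (C1), for which $\|\nabla\varphi_n\|_p\ge c$ by the Sobolev
inequality. Let $u\ge0$ be the weak limit of a subsequence. Then $\|\nabla u\|_p\le1$, and
$\int Vu^p\dx=-1$ by \eqref{weak}. Since $Q_0[u]\ge0$, we get $\|\nabla u\|_p=1$ and $Q_0[u]=0$.
So $u$ minimizes $Q_0$ on $\D$, and hence solves \eqref{eq} with test functions in $\D$. By (C2),
$\phi_0\in\D$ and $u=\phi_0/\|\nabla\phi_0\|_p$. All the claims follow by homogeneity.
\end{proof}

The constant $M:=\int|V|\phi_0^{p-1}\dx$ is finite, as $\phi_0^{p-1}\le1+\phi_0^{p^*}$, and it is
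positive, as $\int V\phi_0^p\dx=-\|\nabla\phi_0\|_p^p<0$.

\begin{prop}\label{prop-trunc}
For $t>0$ and $0\le\eps\le1$,
\begin{align}
\int_{\{\phi_0<t\}}|\nabla\phi_0|^p\dx&=-\int V\phi_0^{p-1}\min\{\phi_0,t\}\dx\le Mt,
\label{level}\\
\|(\phi_0-\eps)_+\|_p^p&\le C+C\int_\eps^1t^{-\gamma}\dt. \label{mass}
\end{align}
\end{prop}

\begin{proof}
Taking $\xi=\min\{\phi_0,t\}$ in \eqref{EL} gives \eqref{level}. The Sobolev inequality for the
same $\xi$ then yields $t^p|\{\phi_0>t\}|^{(N-p)/N}\le\|\xi\|_{p^*}^p\le Ct$, that is,
$t^{p-1}|\{\phi_0>t\}|\le Ct^{-\gamma}$. It remains to note that
\[
\|(\phi_0-\eps)_+\|_p^p\le p\int_\eps^\infty t^{p-1}|\{\phi_0>t\}|\dt
\le p\int_\eps^1t^{p-1}|\{\phi_0>t\}|\dt+\int\phi_0^{p^*}\dx. \qedhere
\]
\end{proof}

\section{\bf The case $p^2<N$}\label{sec-high}

We use almost minimizers in place of minimizers. The next lemma holds for all $N>p$ and will serve
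in Section \ref{sec-low} too.

\begin{lem}\label{lem-almost}
For small $\alpha$ we have $-\infty<\lambda(\alpha)<0$, and there are functions
$0\le u_\alpha\in W^{1,p}(\R^N)$ such that, as $\alpha\to0_+$, $u_\alpha\to\phi_0$ in $L^p_\loc$ and
\begin{equation}\label{almost}
Q_0[u_\alpha]+|\lambda(\alpha)|\,\|u_\alpha\|_p^p\le(1+o(1))\,\alpha\omega .
\end{equation}
\end{lem}

\begin{proof}
Since $Q_{\alpha W}[\phi_0]=-\alpha\omega<0$ and $C_c^\infty(\R^N)$ is dense in $\D$, we have
$\lambda(\alpha)<0$. For small $\alpha$ we also have $\alpha\int W|u|^p\dx\le\|\nabla u\|_p^p$ on
$\D$, so that $\lambda(\alpha)\ge-\|V\|_\infty$. We may therefore pick
$0\le u_\alpha\in W^{1,p}(\R^N)$ with Rayleigh quotient at most $(1-\alpha)\lambda(\alpha)$ and with
$\|\nabla u_\alpha\|_p=\|\nabla\phi_0\|_p$. Then
\[
Q_0[u_\alpha]+(1-\alpha)|\lambda(\alpha)|\,\|u_\alpha\|_p^p\le\alpha\int Wu_\alpha^p\dx .
\]
Both terms on the left are nonnegative and the right side is $O(\alpha)$. Hence
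$Q_0[u_\alpha]\to0$, and $u_\alpha\rightharpoonup\phi_0$ in $\D$ by Lemma \ref{lem-compact}. By
\eqref{weak}, $\int Wu_\alpha^p\dx\to\omega$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-linear}]
Here $\gamma<1$, so \eqref{mass} with $\eps=0$ shows that $\phi_0\in W^{1,p}(\R^N)$. With $\phi_0$
as a test function we get $|\lambda(\alpha)|\ge\alpha\omega/\|\phi_0\|_p^p$. Conversely, the local
convergence in Lemma \ref{lem-almost} implies $\liminf\|u_\alpha\|_p\ge\|\phi_0\|_p$, and
\eqref{almost} gives $\limsup|\lambda(\alpha)|/\alpha\le\omega/\|\phi_0\|_p^p$.
\end{proof}

\section{\bf The case $p<N\le p^2$}\label{sec-low}

In this section $V$ is supported in a ball $B_\rho$ with $\rho\ge1$.

\begin{lem}\label{lem-decay}
We have $\kappa:=-\int V\phi_0^{p-1}\dx>0$, and
\begin{equation}\label{decay}
c\,(1+|x|)^{-\nu}\le\phi_0(x)\le C\,(1+|x|)^{-\nu}\qquad\text{in }\R^N .
\end{equation}
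\end{lem}

\begin{proof}
For $t=\inf_{B_\rho}\phi_0$, the identity in \eqref{level} reads
$\kappa t=\|\nabla\min\{\phi_0,t\}\|_p^p$. This is positive, since $\min\{\phi_0,t\}$ is a nonzero
element of $\D$.

The bounds \eqref{decay} follow by the usual comparison with $g=|x|^{-\nu}$. In
$\Omega=\{|x|>\rho\}$ both $g$ and $\phi_0$ are $p$-harmonic, belong to $L^{p^*}$, and have
gradients in $L^p$. Choose $a,b>0$ with $ag<\phi_0<bg$ on $\partial\Omega$. The function
$\xi=(\phi_0-bg)_+\mathbf 1_\Omega$ lies in $\D$ and vanishes near $\overline{B_\rho}$, so it is an
admissible test function for the equations of both $\phi_0$ and $bg$. Subtracting them and using
the strict monotonicity of $z\mapsto|z|^{p-2}z$, we get $\nabla\xi=0$, hence $\xi=0$. In the same
way $(ag-\phi_0)_+=0$ in $\Omega$. On $\overline{B_\rho}$ we use (C2).
\end{proof}

\subsection{\bf Lower bounds}
The following inequality says that a function which is close to $\phi_0$ on the support of $V$,
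and has energy much smaller than $R^{-\nu}$, has a definite amount of mass in the annulus $A_R$.

\begin{prop}\label{prop-key}
There are $c_0,C_0,R_0>0$, depending only on $N$, $p$ and $V$, with the following property. If
$u\in\D$ satisfies
\begin{equation}\label{near}
0\le u\le\phi_0\qquad\text{and}\qquad-\int V\,\frac{u^p}{\phi_0}\dx\ge\frac\kappa2\,,
\end{equation}
then
\begin{equation}\label{key}
c_0R^{-\nu}\le Q_0[u]+C_0R^{-p}\int_{A_R}u^p\dx\qquad\text{for all }R\ge R_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $R\ge\rho$ and $\eps=\frac12\inf_{B_{2R}}\phi_0$. By \eqref{decay} we have
$cR^{-\nu}\le\eps\le CR^{-\nu}$, and $\phi_0<C\eps$ on $A_R$. So \eqref{level} gives
\begin{equation}\label{grad}
\int_{A_R}|\nabla\phi_0|^p\dx\le C\eps .
\end{equation}
On $B_{2R}$ put
\[
h=\frac{u}{\phi_0-\eps}\,,\qquad w=h^{p-1}u=\frac{u^p}{(\phi_0-\eps)^{p-1}}\,.
\]
There $u$ is bounded and $\phi_0-\eps\ge\phi_0/2\ge\eps$. Hence $w\in W^{1,p}(B_{2R})$ and
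$0\le h\le2$. Young's inequality gives Picone's inequality
\[
|\nabla\phi_0|^{p-2}\nabla\phi_0\cdot\nabla w
=p\,h^{p-1}|\nabla\phi_0|^{p-2}\nabla\phi_0\cdot\nabla u-(p-1)h^p|\nabla\phi_0|^p
\le|\nabla u|^p .
\]
Now take $\xi=\eta w$ in \eqref{EL}, where $\eta=\min\{1,(2-|x|/R)_+\}$. Since $0\le\eta\le1$,
$\eta=1$ on the support of $V$, and $|\nabla\eta|\le R^{-1}\mathbf 1_{A_R}$, we obtain
\[
-\int_{B_\rho}V\phi_0^{p-1}w\dx
\le\int|\nabla u|^p\dx+\frac{2^{p-1}}R\int_{A_R}u\,|\nabla\phi_0|^{p-1}\dx .
\]
We add $\int Vu^p\dx$ to both sides, and estimate the last term by H\"older's inequality and
\eqref{grad}. The result is
\begin{equation}\label{picone}
-\int_{B_\rho}Vu^p\Big[\Big(1-\frac\eps{\phi_0}\Big)^{1-p}-1\Big]\dx
\le Q_0[u]+C\,\eps^{\frac{p-1}p}R^{-1}\|u\|_{L^p(A_R)} .
\end{equation}
On $B_\rho$ we have $\eps/\phi_0\le1/2$ and $c\le\phi_0\le C$, so the square bracket differs from
$(p-1)\eps/\phi_0$ by at most $C\eps^2$. By \eqref{near}, the left side of \eqref{picone} is at
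least
\[
\tfrac12(p-1)\kappa\,\eps-C\eps^2\ge2\delta\eps,\qquad\delta:=\tfrac18(p-1)\kappa,
\]
once $R$ exceeds some $R_0=R_0(N,p,V)$. By Young's inequality, the last term in \eqref{picone} is
at most $\delta\eps+C_0R^{-p}\int_{A_R}u^p\dx$. Since $\eps\ge cR^{-\nu}$, this proves \eqref{key}.
\end{proof}

\begin{prop}\label{prop-lower}
For small $\alpha$ we have $\lambda(\alpha)\ge-C(\alpha\omega)^\gamma$ if $p<N<p^2$, and
$\lambda(\alpha)\ge-C\alpha\omega/|\log\alpha|$ if $N=p^2$.
\end{prop}

\begin{proof}
Let $u_\alpha$ be as in Lemma \ref{lem-almost} and put $v_\alpha=\min\{u_\alpha,\phi_0\}$. Then
$v_\alpha\to\phi_0$ in $L^p_\loc$, so $v_\alpha$ satisfies \eqref{near} for small $\alpha$. Moreover,
\[
Q_0[v_\alpha]+Q_0[\max\{u_\alpha,\phi_0\}]=Q_0[u_\alpha]+Q_0[\phi_0] .
\]
As $Q_0\ge0$ on $\D$ and $Q_0[\phi_0]=0$, we conclude from \eqref{almost} that
$Q_0[v_\alpha]\le Q_0[u_\alpha]\le2\alpha\omega$ for small $\alpha$. Define $R_\alpha$ by
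$c_0R_\alpha^{-\nu}=4\alpha\omega$, and note that $R_\alpha\to\infty$. Then \eqref{key} gives
\begin{equation}\label{annuli}
\int_{A_R}u_\alpha^p\dx\ge\int_{A_R}v_\alpha^p\dx\ge c\,R^{p-\nu}
\qquad\text{for }R_0\le R\le R_\alpha .
\end{equation}
If $N<p^2$, we take $R=R_\alpha$ and get $\|u_\alpha\|_p^p\ge c\,(\alpha\omega)^{1-\gamma}$. If
$N=p^2$, then $\nu=p$, and we sum \eqref{annuli} over the disjoint annuli with
$R=2^jR_0\le R_\alpha$, $j\ge0$. This gives
$\|u_\alpha\|_p^p\ge c\log(R_\alpha/R_0)\ge c\,|\log\alpha|$ for small $\alpha$. In both cases the
claim follows, because $|\lambda(\alpha)|\le2\alpha\omega/\|u_\alpha\|_p^p$ by \eqref{almost}.
\end{proof}

\subsection{\bf Upper bounds}

\begin{prop}\label{prop-upper}
For small $\alpha$ we have $\lambda(\alpha)\le-c\,(\alpha\omega)^\gamma$ if $p<N<p^2$, and
$\lambda(\alpha)\le-c\,\alpha\omega/|\log\alpha|$ if $N=p^2$.
\end{prop}

\begin{proof}
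Let $u=(\phi_0-\eps)_+$ with $\eps=\alpha\omega/(2pM)$. By \eqref{mass}, $u\in W^{1,p}(\R^N)$.
Since $|\nabla u|\le|\nabla\phi_0|$ and $0\le\phi_0^p-u^p\le p\,\eps\,\phi_0^{p-1}$, we have
\[
Q_0[u]=Q_0[u]-Q_0[\phi_0]\le\int|V|\,(\phi_0^p-u^p)\dx\le pM\eps=\tfrac12\alpha\omega .
\]
By dominated convergence, $\int Wu^p\dx\to\omega$ as $\alpha\to0_+$. Hence, for small $\alpha$,
\[
\lambda(\alpha)\le\frac{Q_{\alpha W}[u]}{\|u\|_p^p}\le-\frac{\alpha\omega}{4\|u\|_p^p}\,.
\]
Again for small $\alpha$, \eqref{mass} bounds $\|u\|_p^p$ by $C(\alpha\omega)^{1-\gamma}$ if
$\gamma>1$, and by $C|\log\alpha|$ if $\gamma=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-superlinear}]
Combine Propositions \ref{prop-lower} and \ref{prop-upper}, whose constants depend only on $N$,
$p$ and $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} W.~Allegretto and Y.~X.~Huang, \emph{A Picone's identity for the $p$-Laplacian and
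applications}, Nonlinear Anal. \textbf{32} (1998), 819--830.

\bibitem{bbv} S.~Barth, A.~Bitter and S.~Vugalter, \emph{Decay properties of zero-energy resonances
of multi-particle Schr\"odinger operators and why the Efimov effect does not exist for systems of
$N\ge4$ particles}, arXiv:1910.04139.

\bibitem{b6} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre and J.~L.~V\'azquez,
\emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995), 241--273.

\bibitem{dkp} U.~Das, H.~Kova\v{r}\'{\i}k and Y.~Pinchover, \emph{On the behavior of the ground
state energy under weak perturbation of critical quasilinear operators in $\R^N$},
arXiv:2508.01940.

\bibitem{dp} B.~Devyver and Y.~Pinchover, \emph{Optimal $L^p$ Hardy-type inequalities}, Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 93--118.

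\bibitem{efk} T.~Ekholm, R.~L.~Frank and H.~Kova\v{r}\'{\i}k, \emph{Weak perturbations of the
$p$-Laplacian}, Calc. Var. Partial Differential Equations \textbf{53} (2015), 781--801.

\bibitem{KS} M.~Klaus and B.~Simon, \emph{Coupling constant thresholds in nonrelativistic quantum
mechanics. I. Short-range two-body case}, Ann. Physics \textbf{130} (1980), 251--281.

\bibitem{ptt} Y.~Pinchover, A.~Tertikas and K.~Tintarev, \emph{A Liouville-type theorem for the
$p$-Laplacian with potential term}, Ann. Inst. H.~Poincar\'e Anal. Non Lin\'eaire \textbf{25}
(2008), 357--368.

\bibitem{pt} Y.~Pinchover and K.~Tintarev, \emph{Ground state alternative for $p$-Laplacian with
potential term}, Calc. Var. Partial Differential Equations \textbf{28} (2007), 179--201;
arXiv:math/0511039.

\bibitem{si} B.~Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one and
two dimensions}, Ann. Physics \textbf{97} (1976), 279--288.

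\bibitem{ve} J.~V\'etois, \emph{A priori estimates and application to the symmetry of solutions for
critical $p$-Laplace equations}, J. Differential Equations \textbf{260} (2016), 149--161.

\end{thebibliography}

\end{document}
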